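# Exact minimax rates for nonparametric regression from group tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaigle and Hall estimated a conditional prevalence curve from homogeneous pools. Their optimality result restricts the pool size, and for large pools their upper and lower bounds differ by an unbounded factor. We determine the pointwise minimax risk up to constants for every sample size, pool size, prevalence scale, dimension and Hölder smoothness. This closes their gap, removes their restrictions and reveals two further regimes. We also give an estimator with the same asymptotic variance as theirs whose bias does not grow with the pool size. Finally, we prove a Fisher information inequality for adaptive, overlapping group tests. It shows that, for integrated risk, homogeneous pooling is rate optimal among all testing protocols.

## 1. Previous results

Let $(X_i,Y_i)$, $1\le i\le N$, be i.i.d., with $Y_i\in\{0,1\}$ and $p(x)=P(Y_i=1\mid X_i=x)$. The covariates $X_i$ have density $f$ and are observed. A test on a pool $G\subset\{1,\dots,N\}$ reveals only $Z=\prod_{i\in G}(1-Y_i)$.

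Delaigle and Hall [4] take a scalar covariate and $p=\delta p_0$, where $p_0$ is fixed and twice differentiable and $\delta$ may depend on $N$. They sort the sample into $J=N/\nu$ consecutive pools of size $\nu$, smooth the results $Z_j$, and take a $\nu$th root. Put $s=\nu\delta$ and $\mu=\{1-p(x)\}^\nu$. For a local linear smoother with kernel $K$ and bandwidth $h$, their Theorems 3.1 and 3.2 give asymptotic normality with standard deviation and bias
$$
A=\Big\{\frac{(1-p)^2(1-\mu)\int K^2}{\nu Nh\,\mu f}\Big\}^{1/2},\qquad
B=\frac{h^2}2\Big\{p''-\frac{(\nu-1)p'^2}{1-p}\Big\}\int u^2K. \tag{1}
$$
They assume $(1+s)h\to0$ and $\nu^2=o(N^{1-\epsilon}h\delta)$ for some $\epsilon>0$. When $s\to\infty$ they also assume $\nu/h=o(N^{1-\epsilon}\mu)$. Their conclusions about rates are as follows.

* **Bounded $s$.** The optimal rate $\delta(N\delta)^{-2/5}$ is attained if $\nu^2=o\{N^{-\epsilon}(N\delta)^{4/5}\}$. For the economical choice $\nu\asymp1/\delta$, this requires $\delta\gg N^{-2/7}$.
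* **Over-pooling, $s\to\infty$.** Their Theorem 3.3 gives the lower bound
$$
\delta^{3/5}(N\nu\delta)^{-2/5}\mu^{-2/5},\qquad\text{provided }(\nu^3\delta)^{1/2}=o\{N(1-\delta)^\nu\}. \tag{2}
$$
Their upper bound (3.13) is larger by the factor $s^{1/5}$. By their (3.12), their estimator does incur this loss.
* **Dimension $d$.** Their Theorem 5.1 gives an upper bound. Its conditions (V4) and (V5) cannot both hold at the rate-optimal bandwidth $(N\delta)^{-1/(d+4)}$.

Other work treats random pools [6, 7], local likelihood [15], dilution [5] and aggregated covariates [8]. For a single prevalence, optimal disjoint designs are studied in [12], and the number of adaptive tests needed to count defectives in [3]. To my knowledge, the bounds of [4] remain the best known for homogeneous pools of growing size, and no regression lower bound covers adaptive, overlapping tests under a test budget.

## 2. New results

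Fix $d\ge1$, $\beta>0$ and $\kappa\in(0,1/4]$. Constants $c,C,c_i,C_i$ are positive and depend only on $(d,\beta,\kappa)$. Put
$$\ell=\lceil\beta\rceil-1,\qquad \gamma=\frac{\beta}{2\beta+d},\qquad \mathcal X=[\kappa,1-\kappa]^d .$$
Assume $X_i\in[0,1]^d$ and $\kappa\le f\le1/\kappa$. Let $\|g\|_\beta$ be the Hölder norm on $[0,1]^d$: the largest sup norm of a derivative of order at most $\ell$, plus the largest $(\beta-\ell)$-Hölder constant of a derivative of order $\ell$. For $0<\delta\le1-2\kappa$, let
$$\mathcal P=\{p:\ 0\le p\le1-\kappa,\ \|p\|_\beta\le\delta/\kappa\}.$$

The *sorted design* orders the $N=J\nu$ covariates lexicographically by their interleaved binary digits and cuts the list into consecutive pools $G_1,\dots,G_J$ of size $\nu$. For $d=1$ it is the design of [4].

With $s=\nu\delta$, define
$$
n(a)=N\delta(1+s)(1-a)^\nu,
$$
$$
r(a)=\min\Big\{\delta,\ \frac1\nu\log\Big(1+s\,n(a)^{-\gamma}+\mathbf 1_{\{\beta>2\}}\,s(1+s)^{d/4}n(a)^{-1/2}\Big)\Big\}.
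$$
The function $r$ is nondecreasing.

**Theorem 1 (the minimax rate).** Let $J,\nu\ge1$ and $\delta\in(0,1-2\kappa]$ be arbitrary, and let $x\in\mathcal X$.

(i) Under the sorted design there is an estimator, using no knowledge of $f$ or $p(x)$, such that
$$E\{\hat p(x)-p(x)\}^2\le C\,r(p(x))^2\qquad\text{for all }p\in\mathcal P.$$

(ii) Let $a\in[\kappa\delta,\delta]$. For every partition into pools of size $\nu$ chosen from the covariates, and every estimator $\check p$,
$$\sup_{p\in\mathcal P,\ p(x)\le a}P\{|\check p(x)-p(x)|\ge c\,r(a)\}\ge\tfrac14 .$$

Thus the minimax root mean squared error over $\{p\in\mathcal P:p(x)\le a\}$ is of exact order $r(a)$. Write $n=n(a)$. The formula has the following consequences.

1. For bounded $s$, the rate is $\delta\min\{1,(N\delta)^{-\gamma}\}$ in every dimension, with no further condition on $\nu$.
2. Let $d=1$, $\beta=2$ and $s\ge1$. When $sn^{-2/5}\le1$, $r$ has the order of the lower bound in (2). So the factor $s^{1/5}$ in [4] is removed. The proviso in (2) says exactly that $s\,n(\delta)^{-2/5}\to0$.
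3. Beyond that range the rate becomes logarithmic, but consistency is not immediately lost. When $s\to\infty$, we have $r(a)/\delta\to0$ if and only if $-\nu\log(1-a)\le\{1+o(1)\}\log J$.
4. For $\beta>2$ and $s\ge1$ there is an intermediate regime $s^{2+d/2}\le n\le s^{\beta+d/2}$, in which the rate is $\delta s^{d/4}n^{-1/2}$.

The next result improves Theorems 3.1 and 3.2 of [4] directly, using a two-parameter convex program. It is an instance of local quasi-likelihood [9].

**Theorem 2 (bias free of the pool size).** Let $d=1$ and use the sorted design. Let $p=\delta p_0\le1-\kappa$, where $p_0$ is fixed and twice continuously differentiable near $x\in\mathcal X$, with $p_0(x)>0$. Let $f$ be fixed and continuous at $x$. Let $K$ be a continuous, symmetric, compactly supported density. Assume that, as $N\to\infty$,
$$(1+s)h\to0,\qquad Jh\,\mu(1-\mu)\to\infty. \tag{3}$$
Put $u_j=(\bar X_j-x)/h$, where $\bar X_j$ is the mean covariate in pool $j$. Let $(\hat z_0,\hat z_1)$ minimise
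$$\sum_jK(u_j)\{e^{-z_0-z_1u_j}+Z_j(z_0+z_1u_j)\}.$$
A unique minimiser exists with probability tending to one, and $\tilde p(x)=1-e^{-\hat z_0/\nu}$ satisfies
$$
\tilde p(x)-p(x)=AV+\frac{h^2}2\Big\{p''+\frac{p'^2}{1-p}\Big\}(x)\int u^2K+o_P(A+\delta h^2),
$$
where $V\Rightarrow N(0,1)$ and $A$ is as in (1).

The assumptions of [4] imply (3). The bias here is $O(\delta h^2)$ for every $\nu$, whereas $|B|\asymp s\delta h^2$ when $s\to\infty$ and $p_0'(x)\neq0$.

A *protocol* chooses pools one at a time, using the covariates, earlier results and independent randomisation. Its pools may overlap. It is *nonadaptive* if it does not use earlier results.

**Theorem 3 (information in group tests).** Let $Y_1,\dots,Y_N$ be independent with $P(Y_i=0)=e^{-\lambda_i(\vartheta)}$, where each $\lambda_i>0$ is smooth in a vector parameter $\vartheta$. Put $\Gamma=\max_i|\nabla\log\lambda_i|$. The Fisher information $\mathsf I$ of any protocol with at most $T$ tests satisfies
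$$\operatorname{tr}\mathsf I\le2T\,\Gamma^2 .$$
For fixed, possibly overlapping pools $G_j$, with $\Lambda_j=\sum_{i\in G_j}\lambda_i$,
$$\operatorname{tr}\mathsf I\le\Gamma^2\sum_j(\Lambda_j+\Lambda_j^2)e^{-\Lambda_j}.$$

For comparison, one test carries information $\Lambda^2/(e^\Lambda-1)$ about $\log\Lambda$, with maximum about $0.648$. So disjoint pools are within a factor $3.1$ of the first bound.

**Theorem 4 (optimality among all protocols).**

(i) Let $N,T,\bar\nu\ge1$ be integers and put $n_\circ=\min(T,N\delta,T\bar\nu\delta)$. Then
$$\inf\ \sup_{p\in\mathcal P}E\int_{\mathcal X}(\check p-p)^2\asymp\delta^2(1+n_\circ)^{-2\gamma},$$
where the infimum is over all estimators and all protocols with at most $T$ tests on pools of size at most $\bar\nu$. A sorted design on a subsample attains this rate.

(ii) Let $\beta\le2$, $N=J\nu$ and $a\in[\kappa\delta,\delta]$. Among all nonadaptive protocols with $J$ possibly overlapping pools of size $\nu$, the minimax integrated risk over $\{p\in\mathcal P:p\le a\}$ is of order $r(a)^2$. The sorted design attains it.

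As in [4], tests are error-free. The estimator in Theorem 1 uses $\beta$, $\kappa$ and $\delta$. We do not claim that the constants are sharp.

## 3. Preliminaries

Put $\theta=-\nu\log(1-p)$ and $w=s/(1+s)$. For a function $g$, write $\bar g_j=\nu^{-1}\sum_{i\in G_j}g(X_i)$. For disjoint pools, the $Z_j$ are conditionally independent given the covariates, with
$$E(Z_j\mid X)=e^{-\bar\theta_j}.$$
If $t=-\nu\log(1-a)$, then $n(a)=s^2Je^{-t}/w$.

Let $\Phi$ be smooth on a compact interval containing $0$ and the range of $g$, with $\Phi(0)=0$. By the chain rule, $\|\Phi\circ g\|_\beta\le C_\Phi\|g\|_\beta$ whenever $\|g\|_\beta\le1/\kappa$. Applying this to $-\log(1-u)$ and $1-e^{-u}$ gives constants $C_0,c_0$ with the first two properties below. The third follows from the mean value theorem.

* **(F1)** If $p\in\mathcal P$, then $\theta\ge0$ and $\|\theta\|_\beta\le C_0s$.
* **(F2)** If $a\in[\kappa\delta,\delta]$, $t=-\nu\log(1-a)$ and $\|\theta-t\|_\beta\le c_0s$, then $1-e^{-\theta/\nu}\in\mathcal P$ and $\theta\ge\kappa s/2$.
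* **(F3)** For values $p,p^\dagger\in[0,1-\kappa]$, we have $\kappa|\theta-\theta^\dagger|\le\nu|p-p^\dagger|\le|\theta-\theta^\dagger|$. The second inequality holds on all of $[0,1)$.

Let $H(y,z)=\{(\sqrt y-\sqrt z)^2+(\sqrt{1-y}-\sqrt{1-z})^2\}^{1/2}$ be the Hellinger distance between Bernoulli laws. Then
$$H(y,z)\ge c\sqrt{y/w}\,\min\{1,|\log(y/z)|\}\qquad(e^{-C_0s}\le y,z\le1), \tag{4}$$
$$H(e^{-u},e^{-v})^2\le C(u-v)^2e^{-v}/w\qquad(u\ge v\ge\kappa s/2). \tag{5}$$
For (4) with $s\ge1$, use $|\sqrt y-\sqrt z|=\sqrt y\,|1-\sqrt{z/y}|$. For $s<1$, use $|\sqrt{1-y}-\sqrt{1-z}|\ge|y-z|/(2\sqrt{C_0s})$ and $y,z\ge e^{-C_0}$. For (5), the curve $u\mapsto(e^{-u/2},\sqrt{1-e^{-u}})$ has squared speed $1/\{4(e^u-1)\}$, and $1-e^{-v}\ge cw$.

## 4. Proof of Theorem 1(i)

We fit a polynomial to $\theta$ by minimum Hellinger distance (cf. [2]) at each scale. We then combine the scales by intersecting intervals, as in the method of Lepski and of Goldenshluger and Nemirovski [11]. Here the bias bound is known and the noise level is unknown.

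Write $t=\theta(x)$ and $n=n(p(x))$. Let $h_0$ be the largest power of $1/2$ not exceeding $\kappa(1+s)^{-1/\min(\beta,2)}$. For $k\ge0$ put
$$
h_k=2^{-k}h_0,\quad b_k=sh_k^\beta\le1,\quad m_k=Jh_k^d,\quad \sigma_k=\Big(\frac{we^t}{m_k}\Big)^{1/2}=\frac{s}{(nh_k^d)^{1/2}} .
$$

**Lemma 5.** There is a power of two $R=R(d,\ell)$ with the following property. Let $E\ni x$ be a closed axis-parallel cube of side $h_k$, and let $P$ be a polynomial of degree at most $\ell$ with $P(x)\ne0$. Then $E$ contains a dyadic cube of side $h_k/R$ on which $P$ has constant sign and $|P|\ge|P(x)|/2$.

*Proof.* Let $v$ maximise $|P|$ on $E$. By scaling and equivalence of norms on polynomials, $|P(u)-P(v)|\le C|P(v)|\,|u-v|_\infty/h_k$ on $E$. Some dyadic cube of side $h_k/R$ lies in $E$ and within sup-distance $2h_k/R$ of $v$. Take $R\ge\max(2,4C)$. ∎

### The estimator at one scale

Let $\mathcal T$ be the set of polynomials $P$ of degree at most $\ell$ such that $P(x)\ge0$ and all derivatives at $x$, including order zero, are bounded by $C_0s$ in absolute value. The Taylor polynomial $P^*$ of $\theta$ at $x$ lies in $\mathcal T$, and $|\theta-P^*|\le C_1b_k$ on $x+[-h_k,h_k]^d$.

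Let $\mathcal Q_k$ be the set of dyadic cubes of side $h_k/R$ in this window. There are at most $(2R)^d$ of them. For $Q\in\mathcal Q_k$, let $m_Q$ be the number of pools lying entirely in $Q$. Let $\bar Z_Q$ and $\mu_Q(g)$ be the averages of $Z_j$ and $e^{-\bar g_j}$ over these pools.

A *fit* is a polynomial $P\in\mathcal T$ together with numbers $y_Q\in[e^{-C_0s},1]$ such that
$$|\log y_Q-\log\mu_Q(P)|\le C_1b_k\qquad(Q\in\mathcal Q_k).$$
The fits form a compact finite-dimensional set. It contains the true fit, given by $P^*$ and $y_Q^*=\mu_Q(\theta)$.

Choose measurably a fit $(\hat P,\hat y)$ minimising $\max_QH(y_Q,\bar Z_Q)$, and set
$$\hat t_k=\min\{\hat P(x),\tau_k\},\qquad\tau_k=\max\{0,\log(m_k/w)\}.$$
If some $m_Q$ is zero, set $\hat t_k=0$.

**Lemma 6.** Put $C_2=8C_1$ and $\eta_k=(|\hat t_k-t|-C_2b_k)_+$. Then $\|\eta_k\|_{L^2}\le C\log(1+\sigma_k)$.

*Proof.* We drop the index $k$.

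**Step 1: the design and the noise.** Each dyadic cube is an interval for the sorting order. Hence $m_Q\ge N_Q/\nu-2$, where $N_Q$ counts the covariates in $Q$. Let $\mathcal E$ be the event that $m_Q\ge\kappa R^{-d}m/4$ for all $Q\in\mathcal Q$.

Since $N_Q$ is binomial with mean at least $\kappa R^{-d}\nu m$, Chernoff's bound gives $P(\mathcal E^c)\le Ce^{-cm}$ when $m\ge8R^d/\kappa$. After enlarging $C$, this holds for all $m$.

Considering $s\le1$ and $s>1$ separately shows that $\min(\tau,C_0s)\le C\sqrt w\log(2+m)$. Therefore
$$\min(\tau,C_0s)\,P(\mathcal E^c)^{1/2}\le C\{w/(1+m)\}^{1/2}\le C\min(1,\sigma). \tag{6}$$

If $S$ is a sum of independent Bernoulli variables and $M=ES$, then $E(\sqrt S-\sqrt M)^4\le4$. Indeed, for $M\ge1$ it is at most $E(S-M)^4/M^2\le(M+3M^2)/M^2$, and for $M<1$ it is at most $E(S-M)^2\le1$. Apply this, given the covariates, to the numbers of negative and of positive pools in each $Q$. It follows that
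$$\xi=\mathbf 1_{\mathcal E}\sqrt m\,\max_QH(\bar Z_Q,y_Q^*)$$
satisfies $E\xi^4\le C$. By minimality and the triangle inequality, $H(\hat y_Q,y_Q^*)\le2\xi/\sqrt m$ on $\mathcal E$ for every $Q$.

**Step 2: separation.** Put $\Delta=|\hat P(x)-t|$. We claim that, on $\mathcal E$,
$$\Delta>C_2b\quad\Longrightarrow\quad\min(1,\Delta)\le C\xi\sigma\,e^{-(t-\hat P(x))_+/2}. \tag{7}$$

Let $P_-$ be whichever of $\hat P,P^*$ is smaller at $x$. Among the $2^d$ cubes of side $h$ with vertex $x$, choose a cube $E$ on which $\nabla P_-(x)\cdot(u-x)\le0$. Terms of degree two or more occur only when $\beta>2$, and they are then bounded by $Csh_0^2\le C$. Hence $P_-\le P_-(x)+C$ on $E$.

By Lemma 5, there is $Q\in\mathcal Q$ inside $E$ on which $\hat P-P^*$ has constant sign and absolute value at least $\Delta/2$. By monotonicity of $\mu_Q$,
$$|\log(\hat y_Q/y_Q^*)|\ge\Delta/2-2C_1b\ge\Delta/4.$$
Also, one of $\hat y_Q,y^*_Q$ is at least $ce^{-P_-(x)}$. So (4) gives
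$$c\,w^{-1/2}e^{-P_-(x)/2}\min(1,\Delta)\le2\xi/\sqrt m.$$
Since $P_-(x)=t-(t-\hat P(x))_+$, this is (7).

**Step 3: the case $\sigma\le1$.** Here $\tau-t=2\log(1/\sigma)\ge0$, so $|\hat t-t|\le\Delta$ on $\mathcal E$. Suppose that $\mathcal E$ holds and $\Delta>C_2b$. Then (7) gives the following.

* If $\Delta\le1$, then $\Delta\le C\xi\sigma$.
* If $\Delta>1$ and $\hat P(x)<t$, then $\Delta\le e^{\Delta/2}\le C\xi\sigma$.
* If $\Delta>1$ and $\hat P(x)>t$, then $1\le C\xi\sigma$, so $|\hat t-t|\le2\log(1/\sigma)\le1/\sigma\le C\xi^2\sigma$.

Thus $\eta\le C(1+\xi^2)\sigma$ on $\mathcal E$. Both $t$ and $\hat t$ lie in $[0,\min(\tau,C_0s)]$, so (6) handles $\mathcal E^c$. Hence $\|\eta\|_{L^2}\le C\sigma\le C\log(1+\sigma)$.

**Step 4: the case $\sigma>1$.** Here $0\le t-\tau\le2\log\sigma$. Put $D=\tau-\hat t\in[0,\min(\tau,C_0s)]$.

Suppose that $\mathcal E$ holds and $D>\max(1,C_2)$. Then $\tau=\log(m/w)$ and $\hat P(x)=\tau-D$. So $\Delta\ge D$ and $\sigma e^{-\Delta/2}=e^{-D/2}$, and (7) gives $D\le e^{D/2}\le C\xi$.

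Together with (6), this shows $\|D\|_{L^2}\le C$. Hence $\|\hat t-t\|_{L^2}\le2\log\sigma+C\le C\log(1+\sigma)$. ∎

### Combining the scales

Let $I_k=[\hat t_k-2C_2b_k,\hat t_k+2C_2b_k]$. Let $\hat t$ be the smallest point of the last nonempty set $I_0\cap\dots\cap I_k$. If all these sets are nonempty, use their intersection. We claim that for every $k$,
$$|\hat t-t|\le C(b_k+\eta_0+\dots+\eta_k).$$
If $t\in I_0\cap\dots\cap I_k$, the error is at most $4C_2b_k$. Otherwise let $j\le k$ be the first index with $t\notin I_j$, so that $\eta_j>C_2b_j$. If $j\ge1$, both $t$ and $\hat t$ lie in $I_{j-1}$, and the error is at most $4C_2b_{j-1}\le2^{\beta+2}\eta_j$. If $j=0$, it is at most $3C_2b_0+\eta_0\le4\eta_0$. This proves the claim.

Now project $\hat t$ onto $[0,C_0s]$ and set $\hat p(x)=1-e^{-\hat t/\nu}$. By (F3) and Lemma 6, for every $k$,
$$\nu\|\hat p(x)-p(x)\|_{L^2}\le C\min\Big\{s,\ b_k+\sum_{j\le k}\log(1+\sigma_j)\Big\}. \tag{8}$$
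It remains to choose $k$ so that the right side is at most $C\nu r(p(x))$.

*If $\sigma_0\le b_0$,* take the last $k$ with $\sigma_k\le b_k$. The $\sigma_j$ grow geometrically, so the sum in (8) is at most $Cb_k$. The inequality $\sigma_{k+1}>b_{k+1}$ means that $h_{k+1}<n^{-1/(2\beta+d)}$. Hence
$$b_k\le\min(1,2^\beta sn^{-\gamma})\le C\log(1+sn^{-\gamma}).$$

*If $\sigma_0>b_0$,* take $k=0$. Since $b_0\le1$, the bound is $C\min\{s,\log(1+\sigma_0)\}$. There are three cases.

* If $\beta>2$, then $\sigma_0\asymp s(1+s)^{d/4}n^{-1/2}$, which is the last term in the definition of $r$.
* If $\beta\le2$ and $s\ge1$, then $\sigma_0\asymp(sn^{-\gamma})^{1/(2\gamma)}$. Use $\log(1+y^q)\le q\log(1+y)$ for $q\ge1$.
* If $\beta\le2$ and $s<1$, then $h_0\asymp1$, so $\sigma_0>b_0$ forces $n\le C$. Then $\nu r\asymp s$.

This proves Theorem 1(i). ∎

## 5. Proof of Theorem 1(ii)

Let $t=-\nu\log(1-a)$, $n=n(a)$, and
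$$y_1=sn^{-\gamma},\qquad y_2=s(1+s)^{d/4}n^{-1/2}.$$
Since $\log(1+y)\le y/\sqrt{1+y}$, we have
$$(\Delta/y)^qe^\Delta\le\epsilon^2\qquad\text{if }0<\Delta\le\epsilon\log(1+y),\ \epsilon\le1,\ q\ge2. \tag{9}$$

Suppose that $\theta$ and $\theta^\dagger$ both satisfy the hypothesis of (F2), and that $0\le\theta-\theta^\dagger\le\Delta$. Let $\mathbb H$ be the Hellinger distance between the corresponding laws of the data. Conditioning on the covariates, and using (5) and subadditivity of squared Hellinger distance, we get
$$\mathbb H^2\le\frac{Ce^\Delta}{w}\,E\sum_j(\bar\theta_j-\bar\theta_j^\dagger)^2e^{-\bar\theta_j}. \tag{10}$$

**A bump.** Fix a smooth $\psi$ supported in $(-\frac12,\frac12)^d$ with $0\le\psi\le1=\psi(0)$. Fix $c_1\le1$ small enough that the functions used below satisfy the hypothesis of (F2). For $\epsilon\le c_1$, put $\Delta=\epsilon\min\{s,\log(1+y_1)\}$ and define $h\le1$ by $\Delta=c_1sh^\beta$. Take
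$$\theta\equiv t,\qquad\theta^\dagger(u)=t-\Delta\psi\{(u-x)/h\}.$$
The pools form a partition, so Jensen's inequality gives $E\sum_j(\bar\theta_j-\bar\theta_j^\dagger)^2\le CJ\Delta^2h^d$. By (10) and (9),
$$\mathbb H^2\le Ce^\Delta n(\Delta/s)^{2+d/\beta}=Ce^\Delta(\Delta/y_1)^{1/\gamma}\le C\epsilon^2.$$

**A valley.** Put $\Delta=\epsilon\min\{s,\log(1+y_2)\}$, and take
$$\theta(u)=t+c_1s|u-x|^2,\qquad\theta^\dagger=\theta-\Delta.$$
Jensen's inequality gives $E\sum_je^{-\bar\theta_j}\le J\int e^{-\theta}f\le CJe^{-t}(1+s)^{-d/2}$. Hence
$$\mathbb H^2\le Ce^\Delta(\Delta/y_2)^2\le C\epsilon^2.$$

Choose $\epsilon$ so that $\mathbb H\le1/2$ for both pairs. The total variation distances are then at most $1/2$.

In each pair, both regression functions are at most $a$ at $x$, and by (F3) they differ there by at least $\kappa\Delta/\nu$. By Le Cam's two-point argument [14, Chapter 2], every estimator errs by at least $\kappa\Delta/(2\nu)$, with probability at least $1/4$, under one of the two. The larger of the two values of $\Delta$ is at least $\epsilon\nu r(a)/2$. ∎

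## 6. Proof of Theorem 2

Put $m=Jhf(x)$, which tends to infinity by (3). For fixed $u<v$, the interval $x+h[u,v]$ contains $\nu m(v-u)\{1+o_P(1)\}$ covariates. The number of pool means in it differs from this count divided by $\nu$ by at most two. Hence
$$m^{-1}\sum_j\varphi(u_j)\to_P\int\varphi \tag{11}$$
for every continuous, compactly supported $\varphi$.

The pools with $K(u_j)>0$ have diameter $o_P(h)$, uniformly in $j$. To see this, note that such a pool of diameter above $4\epsilon h$ spans one of a bounded number of grid cells of length $\epsilon h$. With probability tending to one, each of these cells contains more than $\nu$ covariates, which makes this impossible.

Let $t=\theta(x)$, so that $\mu=e^{-t}$, and put $L_j=t+\theta'(x)hu_j$. Near $x$, the first two derivatives of $\theta/s=-\log(1-\delta p_0)/\delta$ are bounded and equicontinuous, uniformly in $N$. So, uniformly over pools with $K(u_j)>0$,
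$$\bar\theta_j=L_j+\tfrac12\theta''(x)h^2u_j^2+o_P(sh^2),\qquad L_j-t=O(sh). \tag{12}$$
We have $sh\to0$, and $sh=o(t)$ because $t\ge sp_0(x)$. Therefore $e^{-L_j}/\mu\to1$ and $\operatorname{var}(Z_j\mid X)=\mu(1-\mu)\{1+o_P(1)\}$, uniformly over these pools.

Write $(z_0,z_1)^\top=(t,\theta'(x)h)^\top+y$ and $v_j=(1,u_j)^\top$. The stationarity equation is $\Psi(y)=U$, where
$$
\Psi(y)=\frac1{m\mu}\sum_jK(u_j)v_je^{-L_j}(1-e^{-y^\top v_j}),\qquad
U=\frac1{m\mu}\sum_jK(u_j)v_j(e^{-L_j}-Z_j).
$$
By (11) and (12),
$$E(U\mid X)=\Big(\tfrac12\theta''(x)h^2\!\int u^2K,\ 0\Big)^{\!\top}+o_P(sh^2),$$
$$\operatorname{cov}(U\mid X)=\frac{1-\mu}{m\mu}\Big\{\operatorname{diag}\Big(\int K^2,\int u^2K^2\Big)+o_P(1)\Big\}.$$
Thus $U\to_P0$ by (3). The first coordinate of $m\mu U$ is a sum of bounded, conditionally independent variables, with total variance of order $m\mu(1-\mu)\to\infty$. By Lindeberg's theorem it is asymptotically normal after conditional centring and scaling.

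We have $\Psi(0)=0$ and $\Psi'(0)\to_P\operatorname{diag}(1,\int u^2K)$. The second derivatives of $\Psi$ are $O_P(1)$ on the unit ball. By the inverse function theorem, with probability tending to one there is a root whose first coordinate is $y_0=U_0+o_P(|U|)$. By strict convexity, this root gives the unique minimiser.

Finally,
$$\tilde p(x)-p(x)=\{1-p(x)\}(1-e^{-y_0/\nu}),\qquad\frac{(1-p)\theta''}{\nu}=p''+\frac{p'^2}{1-p}.$$
Substituting the mean and variance of $U_0$ gives the result. ∎

## 7. Proof of Theorem 3

Overlapping tests are dependent, so their information cannot simply be added. We instead compute the second derivative of the likelihood, using the Poisson form of the Margulis–Russo formula (cf. [13]).

Condition on the randomisation, so that the protocol is deterministic. Write $Y_i=\mathbf 1\{W_i\ge1\}$ with independent $W_i\sim\operatorname{Poisson}(\lambda_i)$, and put $W(G)=\sum_{i\in G}W_i$.

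Fix one coordinate of $\vartheta$, and let $g_i$ be the derivative of $\log\lambda_i$ in that coordinate. Fisher information depends only on first derivatives. So the corresponding diagonal entry $\mathsf I_g$ equals the information at $z=0$ in the family $\lambda_i(1+zg_i)$. We prove
$$\mathsf I_g\le E\sum_j\mathbf 1\{W(G_j)\le2\}\sum_{i\in G_j}W_ig_i^2, \tag{13}$$
where $j$ runs over the tests performed. Summing over coordinates then gives
$$\operatorname{tr}\mathsf I\le\Gamma^2\,E\sum_jW(G_j)\mathbf 1\{W(G_j)\le2\},$$
from which both assertions follow.

**The likelihood.** Fix a possible sequence $\omega$ of results. It determines the pools used. Let $G_-$ be the union of the negative pools, and let $B_1,B_2,\dots$ be the positive pools with $G_-$ removed. Then
$$\{\text{results}=\omega\}=\{W(G_-)=0\}\cap F,\qquad F=\{W(B_l)\ge1\text{ for all }l\}.$$
These two events are independent, and the log-probability of the first is affine in $z$. Hence $(\log P_z(\omega))''=(\log\phi)''$, where $\phi(z)=P_z(F)$.

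**Differentiation.** Regard individual $i$ as carrying $W_i$ particles, and give each such particle $q$ the label $g_q=g_i$. For bounded $\varphi$ and the unit vector $e_i$, the Poisson law satisfies
$$\partial_{\lambda_i}E\varphi(W)=E\{\varphi(W+e_i)-\varphi(W)\},\qquad\lambda_iE\varphi(W+e_i)=E\{W_i\varphi(W)\}.$$
Write $W-q$ for the configuration with particle $q$ deleted. Applying these identities once and twice gives
$$\phi'(0)=E\sum_qg_q\{\mathbf 1_F(W)-\mathbf 1_F(W-q)\},$$
$$\phi''(0)=E\sum_{q\ne q'}g_qg_{q'}\{\mathbf 1_F(W)-\mathbf 1_F(W-q)-\mathbf 1_F(W-q')+\mathbf 1_F(W-q-q')\},$$
where the last sum is over ordered pairs. Since $F$ is increasing, both expressions in braces vanish off $F$.

On $F$, call a particle *pivotal* if it is the only particle in some $B_l$. Call an unordered pair of non-pivotal particles *critical* if they are the only two particles in some $B_l$. The expression in braces in $\phi''(0)$ equals $1$ if both particles are pivotal, $-1$ if they form a critical pair, and $0$ otherwise.

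Put $S=\sum_{q\text{ pivotal}}g_q$. At $z=0$ we obtain $\phi'/\phi=E(S\mid F)$ and
$$\frac{\phi''}{\phi}=E\Big(S^2-\sum_{q\text{ pivotal}}g_q^2-2\sum_{\{q,q'\}\text{ critical}}g_qg_{q'}\ \Big|\ F\Big).$$
Therefore
$$-(\log\phi)''(0)=-\operatorname{var}(S\mid F)+E\Big(\sum_{q\text{ pivotal}}g_q^2+2\sum_{\{q,q'\}\text{ critical}}g_qg_{q'}\ \Big|\ F\Big).$$

**Counting.** Distinct pivotal particles and critical pairs are the contents of distinct sets $B_l$. Also $2g_qg_{q'}\le g_q^2+g_{q'}^2$. Hence
$$-(\log\phi)''(0)\le E\Big(\sum_l\mathbf 1\{W(B_l)\le2\}\sum_{i\in B_l}W_ig_i^2\ \Big|\ F\Big).$$
The integrand does not involve individuals in $G_-$, so conditioning on $F$ is the same as conditioning on $\omega$. Given $\omega$, each $B_l$ contains exactly the particles of its original pool, and the negative pools contain none.

There are finitely many possible $\omega$, and this set does not depend on $z$ near $0$. So $\mathsf I_g=-E(\log P_z(\omega))''|_{z=0}$. Averaging over $\omega$ proves (13). ∎

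## 8. Proof of Theorem 4

**Upper bounds.** For (ii), integrate Theorem 1(i).

For (i), take $\nu=\min(\bar\nu,\lceil1/\delta\rceil,N)$ and $J=\min(T,\lfloor N/\nu\rfloor)$. Apply the sorted design to the first $J\nu$ individuals. Then $s\le2$ and $J\nu\delta\ge n_\circ/2$, so $n(p(x))\ge cn_\circ$ for this subsample. Theorem 1(i) gives the stated bound.

**Lower bounds.** We combine a bound on the trace of the information with the van Trees inequality [10], as is done for communication constraints in [1]. In part (i), set $a=\delta$.

For $h\le1/2$, place $M\asymp h^{-d}$ disjoint open cubes of side $h$ in $\mathcal X$, with centres $x_k$. For $\vartheta\in[0,1]^M$ define
$$\lambda_\vartheta(u)=-\log(1-a)-c_1\delta h^\beta\sum_{k=1}^M\vartheta_k\psi\{(u-x_k)/h\},\qquad p_\vartheta=1-e^{-\lambda_\vartheta}.$$
If $c_1$ is small enough, (F2) with $\nu=1$ gives $p_\vartheta\in\mathcal P$ and $\lambda_\vartheta\asymp\delta$. Clearly $p_\vartheta\le a$.

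Condition on the covariates and the randomisation, whose laws do not depend on $\vartheta$. Theorem 3 applies with $\lambda_i=\lambda_\vartheta(X_i)$. The bumps have disjoint supports, so $\Gamma\le Ch^\beta$.

Give the $\vartheta_k$ independent priors with density $2\sin^2(\pi z)$ on $[0,1]$. This density has Fisher information $4\pi^2$. The van Trees inequality states that any estimator satisfies $E(\hat\vartheta_k-\vartheta_k)^2\ge(E\,\mathsf I_{kk}+4\pi^2)^{-1}$. By convexity,
$$E|\hat\vartheta-\vartheta|^2\ge\frac{M^2}{\sup_\vartheta\operatorname{tr}\mathsf I+4\pi^2M}.$$

Given $\check p$, truncate it to $[0,1-\kappa]$. Define $\hat\vartheta\in\mathbb R^M$ by projecting $-\log(1-\check p)$ in $L^2(\mathcal X)$ onto the affine span of the $\lambda_\vartheta$. By (F3) and orthogonality of the bumps,
$$\int_{\mathcal X}(\check p-p_\vartheta)^2\ge c\delta^2h^{2\beta+d}|\hat\vartheta-\vartheta|^2.$$
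We conclude that
$$\sup_\vartheta\operatorname{tr}\mathsf I\le Ch^{-d}\quad\Longrightarrow\quad\sup_\vartheta E\int_{\mathcal X}(\check p-p_\vartheta)^2\ge c\,\delta^2h^{2\beta}, \tag{14}$$
provided the left side holds for all values of the covariates and the randomisation.

*Part (i).* Theorem 3 gives $\operatorname{tr}\mathsf I\le CTh^{2\beta}$. We need one more bound.

Let $\mathcal V$ be the set of individuals who are ever tested, so $|\mathcal V|\le\min(N,T\bar\nu)$. Given the results, the $W_i$ of untested individuals keep their original law. The score is therefore the conditional expectation, given the results, of
$$\sum_{i\in\mathcal V}(W_i-\lambda_i)\nabla\log\lambda_i.$$
If the $W_i$ are revealed in order of first use, the terms of this sum are martingale differences. Hence
$$\operatorname{tr}\mathsf I\le\Gamma^2E\sum_{i\in\mathcal V}\lambda_i\le Ch^{2\beta}\delta\min(N,T\bar\nu).$$
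Together, the two bounds give $\operatorname{tr}\mathsf I\le Ch^{2\beta}n_\circ$. Apply (14) with $h=\frac12(1+n_\circ)^{-1/(2\beta+d)}$.

*Part (ii).* Let $t$, $n$ and $y_1$ be as in Section 5. Put $\Delta=c_12^{-\beta}\min\{s,\log(1+y_1)\}$, and define $h\le1/2$ by $\Delta=c_1sh^\beta$. Every pool has $\Lambda_j\in[t-\Delta,t]$, and $t\le C_0s$. By Theorem 3 and (9),
$$h^d\operatorname{tr}\mathsf I\le Ch^{2\beta+d}Js(1+s)e^{\Delta-t}=Ch^{2\beta+d}ne^\Delta\le C(\Delta/y_1)^{1/\gamma}e^\Delta\le C.$$
Since $\beta\le2$, we have $\delta h^\beta\asymp\Delta/\nu\asymp r(a)$. Now (14) completes the proof. ∎
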